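\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hh}{\mathfrak{h}_\alpha}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{The sharp fractional Hardy inequality on mean convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Hardy inequality for the regional fractional Laplacian of order $\alpha\in(1,2)$, with the sharp constant of the half-space, on every mean convex open set in every dimension. The inequality also holds on manifolds of nonnegative Ricci curvature.
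\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $d\ge 1$ and $\alpha\in(1,2)$. We begin with the jump kernel of the fractional Laplacian in $\Rd$,
\begin{equation}\label{e.nu}
\nu(x,y):=\frac{2^\alpha\Gamma\big((d+\alpha)/2\big)}{\pi^{d/2}|\Gamma(-\alpha/2)|}\,|x-y|^{-d-\alpha}.
\end{equation}
Given a nonempty open set $\Omega\subsetneq\Rd$, we let $\delta(x):=\dist(x,\Omega^c)$ and consider the \textit{regional form}
\begin{equation}\label{e.form}
\E_\Omega[u]:=\frac12\int_\Omega\int_\Omega (u(x)-u(y))^2\,\nu(x,y)\,dy\,dx .
\end{equation}
This is the energy of the censored stable process of Bogdan, Burdzy, and Chen \cite{BBC}. Bogdan and Dyda \cite{BD} proved that if $\Omega$ is a half-space, then
\begin{equation}\label{e.Hardy}
\E_\Omega[u]\ge \hh\int_\Omega \frac{u(x)^2}{\delta(x)^{\alpha}}\,dx,\qquad u\in C_c(\Omega),
\end{equation}
and that the constant, which in our normalization is
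\begin{equation}\label{e.h}
\hh:=\frac1\pi\left(\Gamma\Big(\frac{1+\alpha}{2}\Big)^2-\Gamma(\alpha)\sin\frac{\pi\alpha}{2}\right),
\end{equation}
cannot be increased. They conjectured that \eqref{e.Hardy} holds for all convex $\Omega$, and this was confirmed by Loss and Sloane \cite{LS}. For counterparts in $L^p$ on half-spaces and convex sets, see Frank and Seiringer \cite{FS}, Kijaczko and Lenczewska \cite{KL}, and Bianchi, Brasco, and Zagati \cite{BBZ}.

In dimension one, Bogdan, Dyda, and Szczukiewicz \cite{BDS} have recently found ground state representations and critical Hardy weights for a large class of homogeneous kernels, and they name higher dimensions as a direction for further work. There the main obstacle is the shape of $\Omega$. The method of \cite{LS} integrates a one-dimensional inequality over all lines, and then compares $\Omega$ with a supporting half-space. The second step requires convexity. Dieb and Temgoua \cite{DT}, who study the best constant on bounded $C^{1,1}$ sets, stress that its determination for general sets is a wide open problem.

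For the Laplacian, convexity is known to be more than is needed. Barbatis, Filippas, and Tertikas \cite{BFT} showed that $\int_\Omega|\nabla u|^2\ge\frac14\int_\Omega u^2\delta^{-2}$ for $u\in C_c^\infty(\Omega)$ as soon as
\begin{equation}\label{e.mc}
\Delta\delta\le 0\quad\text{in }\Omega\text{, in the sense of distributions.}
\end{equation}
For $C^2$ domains, \eqref{e.mc} says exactly that $\partial\Omega$ has nonnegative mean curvature; see Lewis, Li, and Li \cite{LLL}. We therefore call open sets satisfying \eqref{e.mc} \textit{mean convex}. They may have infinite topology and need not lie in any half-space. Filippas, Moschini, and Tertikas \cite{FMT} proved the sharp Hardy inequality under \eqref{e.mc} for spectral powers of the Dirichlet Laplacian, but for the integral fractional Laplacian they assume convexity.

The \textit{main goal} of this paper is to prove \eqref{e.Hardy} for all mean convex sets, all $d\ge1$, and all $\alpha\in(1,2)$. This is done in Theorem~\ref{t.main}. No smoothness, boundedness, or connectedness is assumed. Thus a local condition on the boundary yields the sharp constant for a form whose kernel connects all parts of $\Omega$, also across its complement. To our knowledge the result is new already for solid tori in $\R^3$. It contains \eqref{e.Hardy} for convex sets, and it gives the inequality for the Laplacian as $\alpha\to2$.

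Our \textit{second goal} is to improve \eqref{e.Hardy} by a lower order term which depends only on $\alpha$ and the inradius of $\Omega$. For bounded convex sets, Dyda \cite{D11} obtained such a term with the diameter in place of the inradius. Our \textit{third goal} is to treat Riemannian manifolds of nonnegative Ricci curvature, where the reduction to lines is not available; see Theorem~\ref{t.manifold}.

Let us describe the proof. We write $\nu$ as a superposition of resolvent kernels $G_k$ of the Laplacian. Doob conditioning by $\phi_k=G_k\ind_\Omega$ turns the corresponding part of $\E_\Omega$ into a local energy with conductivity $\phi_k^2$, to which \eqref{e.mc} can be applied. The difficulty is that $\phi_k$ may be much smaller than it is in a half-space, especially when $d$ is large. To overcome this, we use the heat flow of $\ind_\Omega$ to construct a \textit{modified distance} $D\le\delta$. Where $D=\delta$, the loss of conductivity is mostly confined to long jumps, and we show that it does no harm. Where $D<\delta$, we have $D\Delta D\le-4/5$, which pays for the loss. Neither estimate depends on $d$.

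Several ingredients are borrowed. The use of vector fields parallel to $\nabla\delta$ comes from the local theory \cite{BFT,LLL}. The gradient bound \eqref{e.BL} is due to Bakry and Ledoux \cite{BL}. The proof that $D$ is superharmonic is modeled on an observation of Carneiro and Svaiter \cite{CS}, that the heat maximal function is subharmonic on its detachment set. We should also say that the argument is quadratic in nature. For the Sobolev--Bregman forms of \cite{BDS,KL} with $p\ne2$ it gives a constant independent of $\Omega$ and $d$, but we do not obtain the sharp one.

The paper is organized as follows. Section~\ref{s.pre} contains definitions and Section~\ref{s.main} the statements of the results. The proofs are in Section~\ref{s.proofs}. In Section~\ref{s.ex} we give examples and discuss the assumptions.

\section{Preliminaries}\label{s.pre}

We write $a\wedge b:=\min\{a,b\}$, $a\vee b:=\max\{a,b\}$, and $a_+:=a\vee0$. The notation $f\lesssim g$ means that $f\le cg$ for a constant $c$. All functions are real and Borel. Inequalities involving $\dv$ or $\Delta$ of nonsmooth functions are meant in the sense of distributions. We put
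\[
\beta:=\frac{\alpha-1}{2}\in\Big(0,\frac12\Big),\qquad \eps:=2-\alpha=1-2\beta\in(0,1),\qquad R:=\sup_\Omega\delta\in(0,\infty].
\]

After a translation, $0\notin\Omega$, so that $\delta(x)\le|x|$. We shall use the cutoffs
\[
\zeta_n(x):=1\wedge(2-|x|/n)_+,\qquad \chi_n:=\zeta_n\cdot\big(1\wedge(n\delta-1)_+\big).
\]
Each $\chi_n$ is Lipschitz with compact support in $\Omega$, and $\chi_n=1$ on any given compact subset of $\Omega$ for large $n$. Distinguishing whether $|x|\le4n$ and whether $\delta(x)\le4/n$, we get
\begin{equation}\label{e.cut}
|\chi_n(x)-\chi_n(y)|\le 1\wedge\frac{8|x-y|}{\delta(x)},\qquad x,y\in\Omega.
\end{equation}

Let $p_t(x,y)$ be the kernel of $P_t:=e^{t\Delta}$.

\begin{definition}
For $k>0$ we let
\begin{gather*}
G_k(x,y):=\int_0^\infty k^2e^{-k^2t}p_t(x,y)\,dt,\qquad \phi_k:=G_k\ind_\Omega,\\
Q_k[u]:=\frac12\int_\Omega\int_\Omega(u(x)-u(y))^2G_k(x,y)\,dy\,dx .
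\end{gather*}
\end{definition}

Note that $0<\phi_k\le1$. The subordination formula
\begin{equation}\label{e.sub}
\nu(x,y)=\frac1{|\Gamma(-\alpha/2)|}\int_0^\infty p_t(x,y)\,t^{-1-\alpha/2}\,dt
\end{equation}
and Tonelli's theorem give
\begin{equation}\label{e.scales}
\E_\Omega[u]=c_\alpha\int_0^\infty Q_k[u]\,k^{\alpha-1}dk,\qquad c_\alpha:=\frac2\pi\sin\frac{\pi\alpha}2 .
\end{equation}
Accordingly, the constant we have to reach is
\begin{equation}\label{e.kappa}
\kappa:=\frac{\hh}{c_\alpha}=\frac12\left(\frac{\Gamma(1+\beta)^2}{\cos\pi\beta}-\Gamma(1+2\beta)\right).
\end{equation}

For $d=1$ we have $G_1(z,y)=\frac12e^{-|z-y|}$, and the ground state on the half-line is $z^\beta$. This motivates the next definition.

\begin{definition}
For $z>0$ we let
\begin{align*}
\Phi(z)&:=1-\tfrac12e^{-z}, & V(z)&:=\frac1{2\Phi(z)}\int_0^\infty e^{-|z-y|}y^\beta\,dy,\\
W(z)&:=\Phi(z)\big(1-z^{-\beta}V(z)\big), & J(z)&:=\Phi(z)^2V'(z),\qquad Y(z):=J(z)/V(z).
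\end{align*}
We fix the numbers $\mu:=4/5$ and $a:=11/5$, and we let
\[
\rho(z):=1-\frac2{5z}-\frac{11}{5z^2},\qquad \eta(z):=\Big(1-\frac2z\Big)_+,\qquad F(z):=\frac\beta z\Big(1-\frac az\Big)_+,
\]
with $\rho(\infty)=\eta(\infty)=1$. For $g\in[0,1]$ we put $\widetilde W_g(z):=0$ if $z\le a$, and if $z>a$,
\begin{equation}\label{e.Wt}
\widetilde W_g(z):=\frac{\beta}{z^2}\big(\lambda-\beta y^2\lambda^2\big),\quad\text{where}\quad y:=\frac az,\quad \lambda:=\Big(\mu+g-\frac98\beta g\Big)(1-y)-gy .
\end{equation}
\end{definition}

We now define the modified distance. Let $N$ be the standard normal distribution function. Let $\theta:\R\to(\sqrt\mu,\infty)$ be the increasing bijection determined by
\begin{equation}\label{e.theta}
\sigma=\theta(\sigma)-\frac{\mu}{2(\theta(\sigma)-\sqrt\mu)},\qquad\sigma\in\R .
\end{equation}

\begin{definition}\label{d.D}
If $\Omega^c$ has measure zero, we let $D:=\delta$. Otherwise $0<P_t\ind_\Omega<1$, and we let
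\begin{gather*}
\sigma(x,t):=N^{-1}\big(P_t\ind_\Omega(x)\big),\qquad \Theta(x,t):=\sqrt{2t}\,\theta(\sigma(x,t)),\\
D(x):=\delta(x)\wedge\inf_{t>0}\Theta(x,t),\qquad x\in\Omega .
\end{gather*}
In both cases $\Omega_0:=\{x\in\Omega:D(x)=\delta(x)\}$, $\Omega_1:=\Omega\setminus\Omega_0$, and
\[
L(y):=\sup\big\{\delta(x):\ x\in\Omega_0,\ \delta(x)-\delta(y)=|x-y|\big\},\qquad y\in\Omega_0 .
\]
\end{definition}

Thus $L(y)$ is the length of the part of the inner normal through $y$ which lies in $\Omega_0$. Clearly $\delta\le L\le R$. We shall see that $D$ is continuous. Hence each set $\{L>\ell\}$ is a projection of a countable union of compact sets, and $L$ is Borel.

\section{Main results}\label{s.main}

The results of this section are proved in Section~\ref{s.proofs}. We use the convention $1/\infty=0$.

\begin{theorem}\label{t.main}
For every $\alpha\in(1,2)$ there is a number $\mathfrak r_\alpha>0$ such that for every $d\ge1$ and every mean convex open set $\Omega\subsetneq\Rd$,
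\begin{equation}\label{e.main}
\E_\Omega[u]\ge\hh\int_\Omega\frac{u(x)^2}{\delta(x)^\alpha}\,dx+\frac{\mathfrak r_\alpha}{R}\int_\Omega\frac{u(x)^2}{\delta(x)^{\alpha-1}}\,dx,\qquad u\in L^2(\Omega,\delta^{-\alpha}dx).
\end{equation}
If, near at least one boundary point, $\Omega$ is the region above the graph of a $C^1$ function, then $\hh$ is the best constant in \eqref{e.Hardy}.
\end{theorem}

By the characterization of \eqref{e.mc} in \cite{LLL}, we get the following statement.

\begin{corollary}\label{c.C2}
If $\Omega\subsetneq\Rd$ is a $C^2$ domain whose boundary has nonnegative mean curvature, then the best Hardy constant of $\E_\Omega$ equals $\hh$.
\end{corollary}

For $p\in(1,\infty)$, let $s^{\langle p-1\rangle}:=|s|^{p-1}\sign s$. The inequality
\[
(s-t)\big(s^{\langle p-1\rangle}-t^{\langle p-1\rangle}\big)\ge\frac{4(p-1)}{p^2}\big(|s|^{p/2}-|t|^{p/2}\big)^2,\qquad s,t\in\R,
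\]
see \cite[Section 2]{BDS}, transfers Theorem~\ref{t.main} to Sobolev--Bregman forms.

\begin{corollary}\label{c.SB}
If $\Omega$ is mean convex, $p\in(1,\infty)$, and $u\in L^p(\Omega,\delta^{-\alpha}dx)$, then
\[
\frac12\int_\Omega\int_\Omega(u(x)-u(y))\big(u(x)^{\langle p-1\rangle}-u(y)^{\langle p-1\rangle}\big)\nu(x,y)\,dy\,dx\ge\frac{4(p-1)}{p^2}\,\hh\int_\Omega\frac{|u|^p}{\delta^\alpha}\,dx .
\]
\end{corollary}

\subsection{A Hardy inequality at each scale}
We obtain Theorem~\ref{t.main} by inserting the following estimate in \eqref{e.scales}. Like some of the weights in \cite{BDS}, the weights here change sign.

\begin{proposition}\label{p.scale}
Let $\Omega$ be mean convex and let $u$ be bounded with compact support in $\Omega$. Then for every $k>0$,
\begin{equation}\label{e.scale}
Q_k[u]\ge\int_{\Omega_0}\eta(kL)\,W(k\delta)\,u^2\,dx+\int_{\Omega_1}\widetilde W_{|\nabla D|^2}(kD)\,u^2\,dx .
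\end{equation}
\end{proposition}

\subsection{Manifolds}
Let $M$ be a complete connected Riemannian manifold with heat kernel $p_t$. We define $\nu$ by \eqref{e.sub}, so that $\nu$ is the jump kernel of $(-\Delta_M)^{\alpha/2}$. We define $\delta$ and $\E_\Omega$ using the Riemannian distance and volume.

\begin{theorem}\label{t.manifold}
Suppose that $M$ has nonnegative Ricci curvature and the open set $\Omega\subsetneq M$ satisfies \eqref{e.mc}. Then the inequality in \eqref{e.main} holds for $u\in C_c(\Omega)$, with the same constants.
\end{theorem}

\section{Proofs}\label{s.proofs}

\subsection{Doob conditioning}
The first lemma holds for every open set $\Omega$. It shows how vector fields produce lower bounds for the nonlocal form $Q_k$.

\begin{lemma}\label{l.flux}
Fix $k>0$. Suppose that $X:\Omega\to\Rd$ and $q:\Omega\to\R$ satisfy
\[
|X|\lesssim\phi_k^2\,(\delta\wedge1),\qquad |q|\lesssim\phi_k,\qquad \dv X\le kq\quad\text{in }\Omega .
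\]
If $u$ is bounded with compact support in $\Omega$ and $v:=G_ku/\phi_k$, then
\begin{equation}\label{e.flux}
Q_k[u]\ge\int_\Omega\left[\Big(-q-\frac{|X|^2}{\phi_k^2}\Big)v^2+\phi_k(u-v)^2\right]dx .
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi:=\phi_k$ and $w:=G_ku$. Then $w\in L^1\cap L^\infty$ and $|v|\le\sup|u|$. The functions $w$ and $\phi$ belong to $C^1\cap W^{2,2}_{\rm loc}$, with $\Delta w=k^2(w-u)$ and $\Delta\phi=k^2(\phi-\ind_\Omega)$. Hence
\[
\dv(\phi^2\nabla v)=\phi\Delta w-w\Delta\phi=k^2\ind_\Omega\,\phi\,(v-u)\quad\text{in }\Rd .
\]
Testing with $\zeta_n^2v$ gives
\[
\int_\Rd\phi^2|\nabla(\zeta_nv)|^2=k^2\int_\Omega\zeta_n^2\,\phi v(u-v)+\int_\Rd w^2|\nabla\zeta_n|^2 .
\]
By Fatou's lemma, $k^{-2}\int\phi^2|\nabla v|^2\le\int_\Omega\phi v(u-v)<\infty$. By the symmetry of $G_k$, we have $Q_k[u]=\int_\Omega\phi u(u-v)$. Therefore
\[
Q_k[u]\ge\int_\Omega\big[k^{-2}\phi^2|\nabla v|^2+\phi(u-v)^2\big].
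\]
Next, $k^{-2}\phi^2|\nabla v|^2\ge k^{-1}X\cdot\nabla(v^2)-|X|^2v^2/\phi^2$. It remains to prove that $\int_\Omega X\cdot\nabla(v^2)\ge-k\int_\Omega qv^2$. We test $\dv X\le kq$ with $\chi_nv^2$ and get
\[
\int_\Omega\chi_nX\cdot\nabla(v^2)\ge-k\int_\Omega\chi_nqv^2-\int_\Omega v^2X\cdot\nabla\chi_n .
\]
By the assumptions and \eqref{e.cut}, the three integrands are dominated by multiples of $|w|\phi|\nabla v|$, $|w|$, and $w^2$, respectively. These functions are integrable, so we may let $n\to\infty$.
\end{proof}

\subsection{The half-line}
We collect the properties of $W$, $J$, and $Y$. Let
\[
\omega(z):=e^{-z}(1+z/2).
\]

\begin{lemma}\label{l.half}
The following assertions hold.
\begin{enumerate}
\item[(a)] $\int_0^\infty z^{\alpha-1}W(z)\,dz=\kappa$, and the integral converges absolutely. There is $z_0\in(0,\infty]$ such that $W<0$ on $(0,z_0)$ and $W>0$ on $(z_0,\infty)$.
\item[(b)] $J'=-z^\beta W$, $\ 0\le J\le z^{\beta-1}$, and $J\ge\beta z^{\beta-1}\big(1-\frac{3-\beta}2\,\omega\big)$.
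\item[(c)] $0\le Y\lesssim z\wedge1$, the derivative $Y'$ is bounded, and
\begin{equation}\label{e.gs}
\Big(-Y'-\frac{Y^2}{\Phi^2}\Big)v^2+\Phi\,(u-v)^2\ge Wu^2,\qquad u,v\in\R .
\end{equation}
\item[(d)] $F\le\eta Y$ on $(0,\infty)$, and $\rho\ge\sqrt\eta$ on $[2,\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $W(z)=\frac12\int_0^\infty e^{-|z-y|}\big(1-(y/z)^\beta\big)dy$. Substituting $y=z(1\pm r)$,
\[
W(z)=\frac z2\int_0^\infty e^{-zr}m(r)\,dr,\qquad m(r):=1-(1+r)^\beta+\big(1-(1-r)^\beta\big)\ind_{(0,1)}(r).
\]
Here $|m(r)|\lesssim r^2\wedge r^\beta$, with $m>0$ on $(0,1)$ and $m<0$ on $(1,\infty)$. So $e^zW(z)/z$ is strictly increasing. Since $W(0+)=-\infty$, the claim about the sign follows. By Fubini's theorem,
\[
\int_0^\infty z^{\alpha-1}W\,dz=\frac{\Gamma(1+\alpha)}2\ {\rm p.v.}\!\int_0^\infty\frac{1-y^\beta}{|1-y|^{1+\alpha}}\,dy=\frac{\Gamma(1+\alpha)}2\int_0^1\frac{(1-y^\beta)^2}{(1-y)^{1+\alpha}}\,dy .
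\]
The last integral equals $B\big(\frac{1+\alpha}2,\frac{1+\alpha}2\big)/\sin\frac{\pi\alpha}2-\frac1\alpha$, where $B$ is the beta function; see \cite[Subsection 5.1]{BDS} or \cite{BD}. This gives the value $\kappa$.

(b) Let $w:=\Phi V$. Then $w''=w-z^\beta$, $\Phi''=\Phi-1$, and $J=\Phi w'-\Phi'w$. Thus $J'=w-\Phi z^\beta=-z^\beta W$. Computing $w'$, we also find that
\[
J(z)=\frac12\int_0^z\!\int_z^\infty e^{x-y}(y^\beta-x^\beta)\,dy\,dx=\beta\int_0^\infty K(z,r)\,r^{\beta-1}dr,
\]
where $K(z,r):=\frac12(e^{z\wedge r}-1)e^{-(z\vee r)}$. Direct integration gives
\[
\int_0^\infty K(z,r)\,dr=1-\omega(z),\qquad\int_0^\infty K(z,r)\,\frac rz\,dr=1-\frac{\omega(z)}2 .
\]
The upper bound for $J$ follows from $y^\beta-x^\beta\le z^{\beta-1}(y-x)$ for $0<x<z<y$. The lower bound follows from $(r/z)^{\beta-1}\ge1-(1-\beta)(r/z-1)$.

(c) By (b), $V\ge V(0+)>0$. Moreover $J(0+)=0$, and $J'=-z^\beta W$ is bounded, because $|W|\lesssim z^{-\beta}\wedge z^{-2}$. Hence $0\le Y\lesssim z\wedge1$, and $Y'=J'/V-Y^2/\Phi^2$ is bounded. With $s:=z^\beta/V$, we have $-Y'-Y^2/\Phi^2=\Phi(s-1)$ and $W=\Phi(1-1/s)$. So the left-hand side of \eqref{e.gs} equals $Wu^2+\Phi s(v-u/s)^2$.

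(d) It suffices to consider $z\ge2$. By Jensen's inequality,
\[
\frac{V(z)}{z^\beta}\le\left(\frac{z+e^{-z}/2}{z\,\Phi(z)}\right)^{\beta}=\left(1+\frac{(z+1)e^{-z}}{z(2-e^{-z})}\right)^{\beta}\le\Big(1+\frac{\omega(z)}2\Big)^\beta,
\]
so $z^\beta/V\ge1-\beta\omega/2$. Together with (b), this gives $zY\ge\beta(1-\frac32\omega)$. Therefore
\[
\eta Y\ge\frac\beta{z^2}\Big(z-2-\frac34(z^2-4)e^{-z}\Big)\ge\frac{\beta}{z^2}(z-a),
\]
because the maximum of $(z^2-4)e^{-z}$, attained at $z=1+\sqrt5$, is less than $0.26$. Thus $\eta Y\ge F$. Finally, $\rho(z)\ge\rho(2)=1/4$. With $y:=1/z$ we have $y^3\ge0.8y^2-0.16y$, and so
\[
\rho^2-\eta=y\,(1.2-4.24y+1.76y^2+4.84y^3)\ge y\,(1.2-5.02y+5.6y^2)\ge0,
\]
the last quadratic having negative discriminant.
\end{proof}

On $\Omega_1$ we shall use the following replacement for \eqref{e.gs}.

\begin{lemma}\label{l.point}
If $z>a$, $g\in[0,1]$, and $\phi\ge\rho(z)\Phi(z)$, then $\phi\ge1/3$ and
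\[
\left(\frac{\mu F(z)}z-gF'(z)-\frac{gF(z)^2}{\phi^2}\right)v^2+\phi\,(u-v)^2\ge\widetilde W_g(z)\,u^2,\qquad u,v\in\R .
\]
\end{lemma}

\begin{proof}
Let $y$ and $\lambda$ be as in \eqref{e.Wt}. We have $\rho(a)=4/11$ and $\Phi(a)^2>8/9$. Hence $\phi\ge1/3$, and $\phi^2\ge\frac89\eta(z)\ge\frac89(1-y)$ by Lemma~\ref{l.half}(d). Since $F=\beta z^{-1}(1-y)$ and $F'=-\beta z^{-2}(1-2y)$, the coefficient of $v^2$ is at least $b:=\beta\lambda/z^2$. As $\lambda\ge-1$ and $a^2>9/2$, we have $b+\frac13\ge\frac13-\frac1{2a^2}\ge a^{-2}$. Minimizing over $v$, we get
\[
bv^2+\frac13(u-v)^2\ge\Big(b-\frac{b^2}{b+1/3}\Big)u^2\ge(b-a^2b^2)\,u^2=\widetilde W_g(z)\,u^2 . \qedhere
\]
\end{proof}

\subsection{The modified distance}
The next two lemmas are trivial when $\Omega^c$ has measure zero, since then $D=\delta$ and $\phi_k=1$. So in this subsection we assume that $\Omega^c$ has positive measure. We need two facts about $\sigma$:
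\begin{gather}
|\nabla\sigma(x,t)|\le\frac1{\sqrt{2t}},\qquad x\in\Rd,\ t>0,\label{e.BL}\\
\liminf_{t\to0+}\sqrt{2t}\,\sigma(x,t)\ge\delta(x),\qquad x\in\Omega.\label{e.small}
\end{gather}
To verify them, let $Z$ be a standard Gaussian vector and $e$ a unit vector. Then
\[
\sqrt{2t}\;e\cdot\nabla P_t\ind_\Omega(x)=\mathbb E\big[e\cdot Z;\ x+\sqrt{2t}Z\in\Omega\big].
\]
Among all events of probability $N(\sigma)$, such an expectation is largest for $\{e\cdot Z>-\sigma\}$, where it equals $N'(\sigma)$. This proves \eqref{e.BL}. Next, $N(-\sigma)\le\mathbb P\big(\sqrt{2t}|Z|\ge\delta(x)\big)$. Both $\log N(-r)$ and $\log\mathbb P(|Z|\ge r)$ are asymptotic to $-r^2/2$ as $r\to\infty$, which gives \eqref{e.small}.

\begin{lemma}\label{l.D}
Let $\Omega$ be mean convex. Then $0<D\le\delta$, the function $D$ is $1$-Lipschitz, and
\begin{equation}\label{e.D}
\Delta D\le-\frac{\mu}{D}\,\ind_{\Omega_1}\quad\text{in }\Omega .
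\end{equation}
\end{lemma}

\begin{proof}
We parametrize \eqref{e.theta} by $\theta=\sqrt\mu\,(1+y)$ and $\sigma=\sqrt\mu\,\big(1+y-\frac1{2y}\big)$, with $y>0$. Differentiating with respect to $\sigma$, we get
\[
\theta'=\frac{2y^2}{2y^2+1},\qquad\theta(\theta-\sigma\theta')=\mu+\frac{3\mu y}{2y^2+1},\qquad\theta\theta''=\frac{y}{2y^2+1}\cdot\frac{8y^2(1+y)}{(2y^2+1)^2}.
\]
The last fraction is at most $2$, since $8y^3(1-y)\le2$. As $2<3\mu$, we obtain
\begin{equation}\label{e.ode}
0<\theta'<1,\qquad\theta^2\ge\mu,\qquad\theta^2-\theta(\theta''+\sigma\theta')\ge\mu .
\end{equation}
By \eqref{e.BL}, each $\Theta(\cdot,t)$ is $1$-Lipschitz, and so is $D$. In particular, $\Omega_1$ is open.

The heat equation for $N(\sigma)$ reads $\partial_t\sigma=\Delta\sigma-\sigma|\nabla\sigma|^2$. Hence
\begin{equation}\label{e.Theta}
\Theta\,(\partial_t-\Delta)\Theta=\theta^2-2t|\nabla\sigma|^2\,\theta(\theta''+\sigma\theta')\ge\mu .
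\end{equation}
Indeed, the middle expression is affine in $2t|\nabla\sigma|^2\in[0,1]$, and \eqref{e.ode} covers the two endpoints.

We have $\Theta\ge\sqrt{2\mu t}$ and $\Theta\ge\sqrt{2t}\,\sigma$. By \eqref{e.small}, for $x\in\Omega_1$ the infimum defining $D(x)$ is attained at some $t_0\in(0,\infty)$. In particular $D(x)>0$ and $\partial_t\Theta(x,t_0)=0$. The smooth function $\Theta(\cdot,t_0)$ touches $D$ from above at $x$, and by \eqref{e.Theta} its Laplacian at $x$ is at most $-\mu/D(x)$.

Let $B$ be a small ball with closure in $\Omega_1$, and let $f$ be a smooth function with $\Delta f=\inf_B\mu/D$. Then $D+f$ is touched from above, at each point of $B$, by a smooth function with nonpositive Laplacian at that point. By the maximum principle, $D+f$ is superharmonic in $B$. Since $B$ is arbitrary and $D$ is continuous, $\Delta D\le-\mu/D$ in $\Omega_1$.

Finally, let $B$ be a ball with closure in $\Omega$. Let $h$ be harmonic in $B$ and continuous on $\overline B$, with $h\le D$ on $\partial B$. By \eqref{e.mc}, $h\le\delta$ in $B$. So $h\le D$ on $B\cap\Omega_0$ and on the boundary of $B\cap\Omega_1$, and then also in $B\cap\Omega_1$. Thus $D$ is superharmonic in $\Omega$. The measure $-\Delta D$ is nonnegative and dominates $\mu D^{-1}dx$ on $\Omega_1$, which is \eqref{e.D}.
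\end{proof}

\begin{lemma}\label{l.phi}
For $k>0$, we have $\phi_k\ge\rho(kD)\Phi(kD)$ on $\Omega$ and $\phi_k\ge\sqrt{\eta(kL)}\,\Phi(k\delta)$ on $\Omega_0$.
\end{lemma}

\begin{proof}
Let $x,y\in\Omega$, $\ell:=D(x)$, and suppose that $r:=\ell-|x-y|>0$. We claim that
\begin{equation}\label{e.phi}
\phi_k(y)\ge\rho(k\ell)\,\Phi(kr).
\end{equation}
Put $s:=\sqrt{2\mu t}/\ell$ and $\gamma:=\sqrt{\mu/(2\pi)}$, and assume first that $s\le1/(1+\gamma)$. We have $\theta(\sigma(x,t))\ge\ell/\sqrt{2t}$. By \eqref{e.theta} and \eqref{e.BL},
\[
\sigma(y,t)\ge\frac r{\sqrt{2t}}-b,\qquad\text{where}\quad b:=\frac{\sqrt\mu}2\,\frac s{1-s}.
\]
Since $N$ is log-concave, $N(\xi-b)/N(\xi)\ge N(-b)/N(0)$ for $\xi\ge0$. Furthermore,
\[
\frac{N(-b)}{N(0)}\ge1-\sqrt{\frac2\pi}\,b=1-\frac{\gamma s}{1-s}\ge1-\gamma s-(1+\gamma)s^2 .
\]
It follows that
\[
P_t\ind_\Omega(y)\ge\big(1-\gamma s-(1+\gamma)s^2\big)\,N\big(r/\sqrt{2t}\big).
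\]
This also holds for $s>1/(1+\gamma)$, when the right-hand side is negative. Both factors decrease in $t$. Chebyshev's integral inequality for the probability measure $k^2e^{-k^2t}dt$ gives
\[
\phi_k(y)\ge\left(1-\frac{\mu}{2k\ell}-\frac{2\mu(1+\gamma)}{(k\ell)^2}\right)\Phi(kr).
\]
Since $\gamma<0.36$, we have $2\mu(1+\gamma)<11/5$, and \eqref{e.phi} follows.

The first assertion of the lemma is the case $y=x$. If $x,y\in\Omega_0$ and $\delta(x)-\delta(y)=|x-y|$, then $\ell=\delta(x)$ and $r=\delta(y)$. Taking the supremum over such $x$ gives $\phi_k\ge\rho(kL)\Phi(k\delta)$ on $\Omega_0$. The second assertion follows from Lemma~\ref{l.half}(d) if $kL\ge2$, and is trivial otherwise.
\end{proof}

\subsection{Transport along the normals}
The function $L$ may be very irregular in the directions transversal to $\nabla\delta$. The next lemma shows that this does not matter. If $\delta$ is differentiable at $x\in\Omega$ and $0<\tau<\delta(x)$, we write $T_\tau x:=x-\tau\nabla\delta(x)$. Then $|\nabla\delta(x)|=1$ and $\delta(T_\tau x)=\delta(x)-\tau$.

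\begin{lemma}\label{l.transport}
Let $\Omega$ be mean convex, and let $m\ge0$ and $\dot m$ be bounded functions on $\Omega$. Suppose that there is a constant $C\ge0$ such that for almost every $x\in\Omega$,
\[
\sup_{0<\tau<\delta(x)}\frac{m(x)-m(T_\tau x)}\tau\le C,\qquad\limsup_{\tau\to0+}\frac{m(x)-m(T_\tau x)}\tau\le\dot m(x).
\]
Then $\dv(m\nabla\delta)\le\dot m$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $0\le f\in C_c^\infty(\Omega)$, let $S\subset\Omega$ be a compact neighborhood of the support of $f$, and let $\tau$ be small. The function $\delta$ is locally semiconcave in $\Omega$. By Alexandrov's theorem \cite[Theorem 14.1]{V}, at almost every $x$ the map $\nabla\delta$ is differentiable relative to its domain. Its derivative $A(x)$ is symmetric, and its trace is the density of the absolutely continuous part of $\Delta\delta$. So $\operatorname{tr}A\le0$ almost everywhere, by \eqref{e.mc}.

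Let $A_+$ and $-A_-$ be the sums of the positive and of the negative eigenvalues of $A$. Then $A_+\le A_-$, and $A_+\le C_1$ on $S$ by semiconcavity. Hence
\begin{equation}\label{e.jac}
\det\nabla T_\tau=\det(I-\tau A)\ge(1-\tau A_+)(1+\tau A_-)\ge1-C_1^2\tau^2\quad\text{a.e. on }S .
\end{equation}
The map $T_\tau$ is injective. Indeed, $y=T_\tau x$ is an interior point of a shortest segment from $x$ to $\Omega^c$, so $\delta$ is differentiable at $y$ and $x=y+\tau\nabla\delta(y)$. Up to a null set, $S$ is a countable union of sets on which $T_\tau$ is Lipschitz. By the area formula \cite[3.1.8 and 3.2.5]{Fed},
\[
(1-C_1^2\tau^2)\int_S(mf)(T_\tau x)\,dx\le\int_\Omega mf\,dx=\int_S mf\,dx .
\]
Consequently,
\[
\liminf_{\tau\to0+}\int_S\left[\frac{m(x)-m(T_\tau x)}\tau\,f(T_\tau x)+m(x)\,\frac{f(x)-f(T_\tau x)}\tau\right]dx\ge0 .
\]
The integrand is bounded above, uniformly in $\tau$. By Fatou's lemma, $\int(\dot mf+m\nabla\delta\cdot\nabla f)\ge0$, as claimed.
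\end{proof}

\subsection*{Proof of Proposition \ref{p.scale}}
Fix $k>0$ and define
\[
m:=\ind_{\Omega_0}\big(\eta(kL)Y(k\delta)-F(k\delta)\big),\qquad X:=F(kD)\nabla D+m\nabla\delta .
\]
Since $L\ge\delta$, Lemma~\ref{l.half}(d) gives $m\ge0$.

We check that Lemma~\ref{l.transport} applies to $m$. If $x\in\Omega_1$, then $m(x)-m(T_\tau x)\le0$. Let $x\in\Omega_0$ and $y:=T_\tau x$. Then $D(y)\ge D(x)-\tau=\delta(y)$, so $y\in\Omega_0$. If $\delta(x')-\delta(x)=|x'-x|$, then $\delta(x')-\delta(y)=|x'-x|+|x-y|\ge|x'-y|$, and equality holds because $\delta$ is $1$-Lipschitz. Hence $L(y)\ge L(x)$, and
\[
m(T_\tau x)\ge\eta(kL(x))\,Y\big(k\delta(x)-k\tau\big)-F\big(k\delta(x)-k\tau\big).
\]
The functions $Y$ and $F$ are Lipschitz, and the set $\{k\delta=a\}$ has measure zero. Thus
\[
\dv(m\nabla\delta)\le k\ind_{\Omega_0}\big(\eta(kL)Y'(k\delta)-F'(k\delta)\big).
\]
Let $g:=|\nabla D|^2\in[0,1]$ and $z:=kD$. Since $F\ge0$, Lemma~\ref{l.D} gives
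\[
\dv\big(F(kD)\nabla D\big)\le k\Big(gF'(z)-\frac{\mu F(z)}z\ind_{\Omega_1}\Big).
\]
Almost everywhere on $\Omega_0$ we have $\nabla D=\nabla\delta$, so $g=1$ and $z=k\delta$ there. Adding the two estimates, we get $\dv X\le kq$, where
\begin{align*}
|X|&=\eta(kL)Y(z),& q&:=\eta(kL)Y'(z)&&\text{on }\Omega_0,\\
|X|&=\sqrt g\,F(z),& q&:=gF'(z)-\mu F(z)/z&&\text{on }\Omega_1 .
\end{align*}
Here we put $F'(a):=0$, which is allowed because $g=0$ almost everywhere on $\{z=a\}$.

On $\Omega_0$ we have $\eta(kL)\le4\phi_k^2$, by Lemma~\ref{l.phi}. On $\Omega_1$, both $X$ and $q$ vanish unless $z>a$, and then $\delta>a/k$ and $\phi_k\ge1/3$, by Lemmas~\ref{l.phi} and~\ref{l.point}. In view of Lemma~\ref{l.half}(c), the assumptions of Lemma~\ref{l.flux} are satisfied.

It remains to estimate the integrand in \eqref{e.flux}. On $\Omega_0$, Lemma~\ref{l.phi} gives $\phi_k^2\ge\eta(kL)\Phi(z)^2$ and $\phi_k\ge\eta(kL)\Phi(z)$. So the integrand is at least $\eta(kL)$ times the left-hand side of \eqref{e.gs}, hence at least $\eta(kL)W(k\delta)u^2$. On $\Omega_1$ it is at least $\widetilde W_g(z)u^2$. This is obvious for $z\le a$, and follows from Lemmas~\ref{l.phi} and~\ref{l.point} for $z>a$.
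\qed

\subsection{Summing over the scales}
What is left is to compare some integrals of one variable. We first estimate $\kappa$.

\begin{lemma}\label{l.kappa}
We have $\displaystyle\kappa\le\frac{\beta}{2\eps}\,(1-\eps)\exp\Big(\frac{\eps^2}2+\frac{\eps^3}4\Big)$.
\end{lemma}

\begin{proof}
By the partial fraction expansion of the secant,
\[
\frac1{\cos\pi\beta}-1=\frac{16\beta^2}\pi\sum_{n=0}^\infty\frac{(-1)^n}{(2n+1)\big((2n+1)^2-4\beta^2\big)}\le\frac{16\beta^2}\pi\left(\frac1{\eps(2-\eps)}-\frac1{27}+\frac1{120}\right).
\]
By Gauss's summation formula,
\[
\frac{\Gamma(1+2\beta)}{\Gamma(1+\beta)^2}-1=\sum_{n=1}^\infty\binom\beta n^2\ge\beta^2\Big(1+\frac{(1+\eps)^2}{16}\Big).
\]
We insert these bounds in \eqref{e.kappa}. With $H:=\frac4\pi\Gamma(1+\beta)^2$, we obtain
\begin{align*}
\frac{\eps\kappa}{\beta^2}&\le H\left[\frac2{2-\eps}-0.056\,\eps-\frac{\pi\eps}8\Big(1+\frac{(1+\eps)^2}{16}\Big)\right]\\
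&\le H\Big[1+0.03\,\eps+0.21\,\eps^2+\frac{\eps^3}4\Big],
\end{align*}
where we used $\frac2{2-\eps}\le1+\frac\eps2+\frac{\eps^2}4+\frac{\eps^3}4$. Let $\psi:=\Gamma'/\Gamma$. The Taylor series of $\log\Gamma$ at $3/2$ gives
\[
\log H=2\log\frac{\Gamma((3-\eps)/2)}{\Gamma(3/2)}=-\psi(3/2)\,\eps+\sum_{n=2}^\infty a_n\eps^n,\qquad a_n>0 .
\]
Here $\psi(3/2)=0.0364\ldots$, and taking $\eps=1$ we see that $\sum a_n=\log(4/\pi)+\psi(3/2)<0.28$. So $\log H\le-0.03\,\eps+0.28\,\eps^2$, and $\eps\kappa/\beta^2\le\exp(\eps^2/2+\eps^3/4)$. Since $\beta=(1-\eps)/2$, this is the claim.
\end{proof}

The next lemma says that suppressing long jumps by the factor $\eta$ \textit{increases} the Hardy weight on the initial segment of a normal. The reason is that $W$ is negative near zero. Let
\[
I(b):=\int_b^\infty\Big(1-\frac bz\Big)W(z)\,z^{\alpha-1}dz,\qquad b\ge0 .
\]

\begin{lemma}\label{l.I}
The number $r_0:=I(2)-\kappa$ is positive, and $I(b)\ge\kappa+r_0b/2$ for $b\in[0,2]$.
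\end{lemma}

\begin{proof}
We use Lemma~\ref{l.half}(b), integrate by parts, and substitute $z=2s$:
\begin{align*}
I(2)&=\int_2^\infty\big(\beta z^{\beta-1}+2(1-\beta)z^{\beta-2}\big)J(z)\,dz\\
&\ge\beta2^{-\eps}\int_1^\infty\big(\beta s^{-1-\eps}+(1-\beta)s^{-2-\eps}\big)\Big(1-\frac{3-\beta}2(1+s)e^{-2s}\Big)ds .
\end{align*}
The first factor under the last integral integrates to $1/(2\eps)$, and it does not exceed $\frac12(s^{-1}+s^{-2})$. Also,
\[
\int_1^\infty\frac{s^{-1}+s^{-2}}2\,(1+s)e^{-2s}ds=\frac12\int_1^\infty\Big(e^{-2s}-\big(s^{-1}e^{-2s}\big)'\Big)ds=\frac34e^{-2}.
\]
Therefore $I(2)\ge\frac\beta{2\eps}\,2^{-\eps}(1-y)$, where
\[
y:=\tfrac38e^{-2}\eps(5+\eps)\le0.255\,\eps+0.051\,\eps^2\le0.306\,\eps .
\]
Using $-\log(1-y)\le y+\frac{y^2}{2(1-y)}$ and $\log2<0.694$, we get
\[
\log\frac{2\eps I(2)}\beta\ge-0.95\,\eps-0.12\,\eps^2>-\eps-\frac{\eps^3}{12}\ge\log\frac{2\eps\kappa}\beta .
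\]
The middle inequality holds because $0.05-0.12\,\eps+\eps^2/12$ has negative discriminant. The last one follows from Lemma~\ref{l.kappa} and $\log(1-\eps)\le-\eps-\eps^2/2-\eps^3/3$. Thus $r_0>0$.

By Lemma~\ref{l.half}(a), $I$ is continuous on $[0,\infty)$ and $I(0)=\kappa$. For $b>0$,
\[
I'(b)=-\int_b^\infty W(z)z^{\alpha-2}dz,\qquad I''(b)=W(b)\,b^{\alpha-2}.
\]
So $I$ is concave on $[0,z_0\wedge2]$ and nonincreasing on $[z_0\wedge2,2]$. On the second interval $I\ge\kappa+r_0$, and on the first the claim follows by concavity.
\end{proof}

\begin{lemma}\label{l.II}
There is $r_1>0$, depending only on $\alpha$, such that
\[
\int_0^\infty\widetilde W_g(z)\,z^{\alpha-1}dz\ge\kappa+r_1,\qquad g\in[0,1].
\]
\end{lemma}

\begin{proof}
With $y$ and $\lambda$ as in \eqref{e.Wt}, the integral equals $\beta a^{-\eps}\int_0^1(\lambda-\beta y^2\lambda^2)y^{\eps-1}dy$. Let $\Lambda:=1/(\eps(1+\eps))\ge1/2$. Then
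\begin{align*}
\int_0^1\lambda\,y^{\eps-1}dy&=\Lambda\Big(\frac45+\frac78\beta g\Big),\\
\int_0^1\lambda^2y^{\eps+1}dy&\le\int_0^1\lambda^2y\,dy=\frac{(\frac45-\frac98\beta g)^2+2g^2}{12}\le\frac1{18}+\frac g6 .
\end{align*}
We have $\frac78\Lambda\ge\frac16$ and $\beta/\Lambda=\eps(1-\eps^2)/2\le1/2$. So the integral in the statement is at least
\[
\beta a^{-\eps}\Big(\frac45\Lambda-\frac\beta{18}\Big)\ge\frac34\,\frac{\beta a^{-\eps}}{\eps(1+\eps)}.
\]
By Lemma~\ref{l.kappa}, this exceeds $\kappa$ if $a^\eps(1-\eps^2)\exp(\eps^2/2+\eps^3/4)<3/2$. Since $\log a<0.8$ and $\log(1-\eps^2)\le-\eps^2-\eps^4/2$, the logarithm of the left-hand side is at most
\[
\Big(0.8\,\eps-\frac{\eps^2}2\Big)+\Big(\frac{\eps^3}4-\frac{\eps^4}2\Big)\le0.32+0.01<\log\frac32 . \qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{t.main}}
Let $\mathfrak r_\alpha:=c_\alpha(r_0\wedge r_1)$. Assume first that $u$ is bounded with compact support in $\Omega$. We integrate \eqref{e.scale} against $k^{\alpha-1}dk$. Fubini's theorem applies, because $D$ is bounded away from zero on the support of $u$, and $|W|$ and $\sup_g|\widetilde W_g|$ are integrable against $z^{\alpha-1}dz$. On $\Omega_0$ we have $\delta\le L\le R$, so by Lemma~\ref{l.I},
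\[
\int_0^\infty\eta(kL)W(k\delta)\,k^{\alpha-1}dk=\delta^{-\alpha}I\Big(\frac{2\delta}L\Big)\ge\delta^{-\alpha}\Big(\kappa+r_0\frac\delta R\Big).
\]
On $\Omega_1$ we have $D\le\delta\le R$, so by Lemma~\ref{l.II},
\[
\int_0^\infty\widetilde W_{|\nabla D|^2}(kD)\,k^{\alpha-1}dk\ge D^{-\alpha}(\kappa+r_1)\ge\delta^{-\alpha}\Big(\kappa+r_1\frac\delta R\Big).
\]
Now \eqref{e.scales} and \eqref{e.kappa} give \eqref{e.main} for such $u$.

Next, let $u\in L^2(\Omega,\delta^{-\alpha}dx)$ and $u_n:=\chi_n\cdot\big((-n)\vee(u\wedge n)\big)$. Then
\[
|u_n(x)-u_n(y)|\le|u(x)-u(y)|+|u(x)|\,|\chi_n(x)-\chi_n(y)| .
\]
We have $\int_\Rd\big(1\wedge8|x-y|/\delta(x)\big)^2\nu(x,y)\,dy\lesssim\delta(x)^{-\alpha}$. By \eqref{e.cut} and dominated convergence, the last term tends to zero in $L^2(\Omega\times\Omega,\nu)$. So $\limsup\E_\Omega[u_n]\le\E_\Omega[u]$, and \eqref{e.main} follows from Fatou's lemma.

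To prove sharpness, we place the given boundary point at the origin, with inner normal in the direction of the last coordinate axis. Let $\mathbb H:=\{x_d>0\}$. As $s\to\infty$, the indicators of the dilates $s\Omega$ converge to $\ind_{\mathbb H}$ almost everywhere, and $\dist(x,(s\Omega)^c)\to x_d$ locally uniformly in $\mathbb H$. If \eqref{e.Hardy} holds on $\Omega$ with a constant $C$, then by scaling it holds on each $s\Omega$ with the same constant. Let $u\in C_c(\mathbb H)$ and $\E_{\mathbb H}[u]<\infty$. Then $(u(x)-u(y))^2\nu(x,y)$ is integrable over $\Rd\times\Rd$, and dominated convergence gives $\E_{\mathbb H}[u]\ge C\int u^2x_d^{-\alpha}dx$. By \cite{BD}, $C\le\hh$.
\qed

\subsection*{Proof of Theorem \ref{t.manifold}}
We read $|x-y|$ as the Riemannian distance, and $|x|$ as the distance to a fixed point of $\Omega^c$. The manifold is stochastically complete and $p_t>0$, so Definition~\ref{d.D} makes sense. The proof of \eqref{e.main} for bounded compactly supported $u$ used the Euclidean structure only in \eqref{e.BL}, \eqref{e.small}, and Lemma~\ref{l.transport}.

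First, if the Ricci curvature is nonnegative and $0\le f\le1$, then
\[
\sqrt{2t}\,|\nabla P_tf|\le N'\big(N^{-1}(P_tf)\big);
\]
see \cite{BL} and \cite[Section 8.6]{BGL}. This is \eqref{e.BL}.

Second, by Li and Yau \cite{LY}, for each $b>4$ we have
\[
p_t(x,y)\le C\operatorname{vol}\big(B(x,\sqrt t)\big)^{-1}e^{-|x-y|^2/(bt)} .
\]
Together with volume doubling, this gives $1-P_t\ind_\Omega(x)\le C'e^{-\delta(x)^2/(b't)}$ for each $b'>4$, and \eqref{e.small} follows.

Third, in Lemma~\ref{l.transport} we let $T_\tau x:=\exp_x(-\tau\nabla\delta(x))$. Again $\delta$ is locally semiconcave in $\Omega$, Alexandrov's theorem applies, and $T_\tau$ is injective. In parallel orthonormal frames, the derivative of $T_\tau$ is $B_1(B_2-\tau A)$, where $B_1$ is the derivative of the exponential map and $B_2$ is the Hessian at $x$ of half the squared distance to $T_\tau x$; see Cordero-Erausquin, McCann, and Schmuckenschl\"ager \cite[Section 4]{CMS}. On the compact set $S$ we have $\det B_1\ge1-C\tau^2$ and $B_2\ge(1-C\tau^2)I$. Hence the Jacobian is at least $1-O(\tau^2)$, as in \eqref{e.jac}. The rest of the argument is unchanged.
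\qed

\section{Examples and miscellanea}\label{s.ex}

\subsection{Nonconvex sets}
The solid torus in $\R^3$ with tube radius $r$ and central circle of radius $r'$ is mean convex when $r'\ge2r$. Each side of a connected, properly embedded minimal hypersurface in $\Rd$ is mean convex as well. This covers both sides of the catenoid, of the helicoid, and of the embedded triply periodic minimal surfaces. By Corollary~\ref{c.C2}, the best Hardy constant of all these sets is $\hh$.

In a manifold of nonnegative Ricci curvature, \eqref{e.mc} holds for smooth domains whose boundary has nonnegative mean curvature; see Kasue \cite{Kas}. So Theorem~\ref{t.manifold} applies, for instance, to a hemisphere and to each side of the Clifford torus in $\mathbb S^3$.

The Servadei--Valdinoci form of $\Omega$, whose one-dimensional version motivated \cite{BDS}, is obtained by integrating in \eqref{e.form} over all pairs with at least one point in $\Omega$. It dominates $\E_\Omega$, so it satisfies \eqref{e.main} too. We do not claim that the constant is sharp for that form.

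\subsection{The role of the assumptions}
The restriction $\alpha>1$ is necessary. For $\alpha\le1$, the regional Hardy inequality fails with every positive constant on bounded Lipschitz sets; see Dyda \cite{D04}.

Condition \eqref{e.mc} cannot be dropped. For $\Omega=\R^2\setminus\{0\}$, the best constant is Herbst's constant $2^\alpha\Gamma(\frac{2+\alpha}4)^2/\Gamma(\frac{2-\alpha}4)^2$, see \cite{H}. It tends to $0$ as $\alpha\to2$, while $\hh\to1/4$.

Finally, the sharpness assertion in Theorem~\ref{t.main} needs some assumption on the boundary. The set $\R\setminus\{0\}$ satisfies \eqref{e.mc}, and by \cite[Subsection 5.1]{BDS} its best constant is $\frac1\pi\Gamma(\frac{1+\alpha}2)^2(1-\sin\frac{\pi\alpha}2)$. This is larger than $\hh$, because $\Gamma(\frac{1+\alpha}2)^2<\Gamma(\alpha)$.

\end{document}
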